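\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}

\title{A short proof of local large deviations for periodic infinite horizon Lorentz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, with a slightly stronger conclusion, of the local large deviation theorem of Melbourne, P\`ene \& Terhesiu for the planar and tubular Lorentz gases with infinite horizon. The proof uses neither operator renewal theory nor differentiability of eigenvalues and spectral projections. It also applies to a general class of systems with nonstandard normalisation.
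\end{abstract}

\section{Introduction}
\label{sec:intro}

A local large deviation (LLD) estimate bounds the probability that a sum of random variables lands at a prescribed point, with a gain when that point is far from the origin. For i.i.d.\ variables attracted to a stable law, such estimates are due to Caravenna \& Doney~\cite{CD} and Berger~\cite{Berger19,Berger19b}. Melbourne \& Terhesiu~\cite{MT} found a Fourier analytic proof that also covers Gibbs-Markov maps.

The periodic Lorentz gas with infinite horizon was treated by Melbourne, P\`ene \& Terhesiu~\cite{MPT}. A version of their estimate enters the proof by P\`ene \& Terhesiu~\cite{PT25} of mixing for the Lorentz flow. Most of~\cite{MPT} is devoted to the regularity of the leading eigenvalues and spectral projections of a perturbed transfer operator. Our purpose is to show that the LLD can be proved without this analysis.

Let $(T,M,\mu)$ be a dispersing billiard map with infinite horizon. The Lorentz map is its extension by the cell change function $\kappa:M\to\Z^d$, where $d=1$ for the tube and $d=2$ for the plane. The precise assumptions are in Section~\ref{sec:setup}. Write\footnote{As in~\cite{MPT}, $\log x$ is read as $1$ when $x<2$. In particular $a_n\ge1$, while $\log|N|$ and $\log\log|N|$ are at least $\log 2$.}
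\[
\kappa_n=\sum_{j=0}^{n-1}\kappa\circ T^j,\qquad a_n=\sqrt{n\log n}.
\]
Sz\'asz \& Varj\'u~\cite{SV} showed that $\kappa_n/a_n$ is asymptotically normal. We prove:

\begin{thm}[LLD for the Lorentz gas]
\label{thm:lld}
Let $d\in\{1,2\}$. There is a constant $C>0$ such that
\[
\mu(\kappa_n=N)\le C\,\frac{n}{a_n^d}\,\frac{\log n}{a_n^2+|N|^2}
\quad\text{for all $n\ge1$, $N\in\Z^d$.}
\]
\end{thm}

\begin{cor}[Melbourne, P\`ene \& Terhesiu]
\label{cor:MPT}
Let $d\in\{1,2\}$. There is a constant $C>0$ such that
\[
\mu(\kappa_n=N)\le C\,\frac{n}{a_n^d}\,\frac{\log |N|}{1+|N|^2}
\quad\text{for all $n\ge1$, $N\in\Z^d$.}
\]
\end{cor}

\begin{proof}
If $|N|^2\le n$, then $a_n^{-2}\log n=1/n\le 2/(1+|N|^2)$. If $|N|^2>n$, use $\log n\ll\log|N|$ and $a_n\ge1$.
\end{proof}

\begin{rmk}
Numbered references to~\cite{MPT} are to the arXiv version of 21 May 2022. Theorem~1.1 there is Corollary~\ref{cor:MPT} with an additional factor $\log\log|N|$ when $d=2$. The bound was sharpened in the journal version, and we claim no novelty for the removal of that factor.
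\end{rmk}

The idea is as follows. Let $\phi_n$ be the characteristic function of $\kappa_n$. Decay like $|N|^{-2}$ comes from a bound on the second differences of $\phi_n$ with step of order $1/|N|$. Ignoring a possible period, the known spectral decomposition gives $\phi_n(t)\approx b(t)\lambda_t^n$ with an exponentially small error, and the work in~\cite{MPT} lies in showing that $b$ and $\lambda$ are almost $C^2$. Instead, we eliminate $b$ and $\lambda$:
\begin{equation}\label{eq:idea}
\phi_n\approx\phi_m^3/\phi_g^2,\qquad\text{where $n=3m-2g$ and $g\approx n^{1/4}$.}
\end{equation}
The denominator is close to $1$ wherever $\phi_n$ is not negligible. Both $\phi_m$ and $\phi_g$ are characteristic functions, so by positivity their first and second differences at \emph{every} point are controlled by their behaviour at the origin. Finally, a second difference involves at most two of the three factors $\phi_m$, and integrating the third produces $a_n^{-d}$.

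We have not seen~\eqref{eq:idea} used for this purpose, but the other ingredients have precedents. Cutting a random walk into pieces, one accounting for the large deviation and another for the local factor, is a familiar device in the i.i.d.\ case; see~\cite[Section~6.1]{Berger19}. The use of a smoothing kernel and a half-period shift to obtain LLD is taken from~\cite{MT}. For very large $N$ we follow the strategy of~\cite[Section~3]{MPT}, which is to rule out two long flights. The results about billiards that we quote are background that is also used in~\cite{MPT}; nothing proved in that paper is assumed.

Section~\ref{sec:setup} collects this background. Section~\ref{sec:bigN} deals with the case when $|N|$ exceeds a fixed power of $n$. Section~\ref{sec:key} contains the estimates on $\phi_n$, the main one being proved in Section~\ref{sec:pfkey}. Theorem~\ref{thm:lld} is deduced in Section~\ref{sec:lldpf}. Section~\ref{sec:abs}, which is not needed for the billiard, gives an abstract version.

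\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$, with $C$ uniform over the stated range of the variables. The constant $c>0$ may change from line to line. The statements above do not depend on the choice of norm. From now on $|\cdot|$ is the maximum norm, $B_r=\{t\in\R^d:|t|\le r\}$ and $L(t)=\log(1/|t|)$.

\section{Set up}
\label{sec:setup}

The billiard table is $\T^2\setminus\Omega$, where $\Omega$ consists of finitely many convex obstacles with disjoint closures, whose boundaries are $C^3$ with nonzero curvature. The collision map $T$ acts on $M=\partial\Omega\times(-\pi/2,\pi/2)$ and preserves the Liouville probability measure~$\mu$. When the table is lifted to the plane or the tube, $\kappa\in\Z^d$ records the change of cell during one free flight.

Infinite horizon is meant in the usual nondegenerate sense. For $d=2$ there are two nonparallel collision-free corridors, and for $d=1$ there is a corridor not orthogonal to the axis of the tube. This is the condition that the matrix $\Sigma$ in~\eqref{eq:SV} is positive definite, as it is in~\cite{MPT}; see~\cite[Section~2]{PT21}.

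\paragraph{Long flights}
By~\cite[Proposition~6]{SV} (see also~\cite[Section~4]{PT21}),
\begin{equation}\label{eq:tail}
\mu(|\kappa|=p)\ll p^{-3}\quad\text{for $p\ge1$.}
\end{equation}
Hence $\mu(|\kappa|>x)\ll x^{-2}$ and $\kappa\in L^1$. Put $\eta=2/45$. By~\cite[Lemma~16]{SV}, for each $V>0$ there exists $C_V>0$ such that
\begin{equation}\label{eq:two}
\mu\big(|\kappa|=p,\ |\kappa|\circ T^r>C_V\,p^{4/5}\big)\le C_V\,p^{-3-\eta}
\quad\text{for $p\ge2$, $1\le r\le V\log p$.}
\end{equation}

\paragraph{Transfer operators}
By~\cite{Young,Chernov,SV}, there is a one-sided Young tower $(f,\Delta,\mu_\Delta)$ with exponential tails and a function $\bar\kappa:\Delta\to\Z^d$, constant on partition elements, such that the processes $(\bar\kappa\circ f^j)_{j\ge0}$ and $(\kappa\circ T^j)_{j\ge0}$ have the same law. Let $q$ be the greatest common divisor of the return times to the base, and let $\omega=e^{2\pi i/q}$. Let $P$ be the transfer operator of $f$, and put $P_tv=P(e^{it\cdot\bar\kappa}v)$.

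These operators act on Young's weighted H\"older space $\cB$. This space contains the constants and embeds continuously in $L^1$. If $\zeta$ is bounded and constant on partition elements, then multiplication by $\zeta$ has norm $O(\|\zeta\|_\infty)$ on $\cB$. By~\cite[Section~3.3]{BG} and~\cite{KL}, there exist $\delta>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:spec}
P_t^n=\sum_{k=0}^{q-1}\lambda_{k,t}^n\Pi_{k,t}+Q_t^n,\qquad \|Q_t^n\|_{\cB}\ll\gamma^n,
\qquad\text{for $t\in B_{2\delta}$, $n\ge1$.}
\end{equation}
Here the $\lambda_{k,t}$ are simple eigenvalues, continuous in $t$, with $\lambda_{k,0}=\omega^k$, and the $\Pi_{k,t}$ are their spectral projections. Write $\lambda_t=\lambda_{0,t}$. The central limit theorem in~\cite{SV} comes from the expansion
\begin{equation}\label{eq:SV}
1-\lambda_t\sim(\Sigma t\cdot t)\,L(t)\quad\text{as $t\to0$,}
\end{equation}
where $\Sigma$ is a positive definite matrix. Reducing $\delta$, we have $L(t)\ge1$ and
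\begin{equation}\label{eq:lambda}
|1-\lambda_t|\ll|t|^2L(t),\qquad |\lambda_t|\le e^{-c|t|^2L(t)},\qquad\text{for $t\in B_{2\delta}$.}
\end{equation}

The tower is used only through two scalar consequences of~\eqref{eq:spec}. Define
\[
\phi_n(t)=\int_M e^{it\cdot\kappa_n}\,d\mu=\int_\Delta P_t^n1\,d\mu_\Delta.
\]

\begin{prop}\label{prop:scalar}
If $\delta$ is sufficiently small, then
\begin{equation}\label{eq:shift}
\phi_n(t)=\lambda_t^{n-g}\phi_g(t)+O(\gamma^g)
\end{equation}
for $t\in B_{2\delta}$ and $1\le g\le n$ with $g\equiv n \bmod q$. Also,
\begin{equation}\label{eq:mix}
\mu\big(|\kappa|>x,\ |\kappa|\circ T^r>x\big)\ll x^{-4}+\gamma^r
\quad\text{for $x>0$, $r\ge1$.}
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta$ equal $\omega^{-j}$ on the $j$'th level of the tower. Then $\zeta=\omega\,\zeta\circ f$, so $P_t(\zeta v)=\omega\zeta P_tv$. It follows that $\lambda_{k,t}=\omega^k\lambda_t$ for small $t$, and that $\Pi_{k,0}v=\zeta^k\int\zeta^{-k}v\,d\mu_\Delta$.

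By~\eqref{eq:spec}, $\phi_n(t)=b_n(t)\lambda_t^n+O(\gamma^n)$, where $b_n(t)=\sum_k\omega^{kn}\int\Pi_{k,t}1\,d\mu_\Delta$ has period $q$ in $n$. Since $|\lambda_t|\le1$, this gives~\eqref{eq:shift}. With $A=\{|\bar\kappa|>x\}$, the left side of~\eqref{eq:mix} equals $\int_AP^r1_A\,d\mu_\Delta$. By~\eqref{eq:spec} at $t=0$, this is at most $q\mu_\Delta(A)^2+O(\gamma^r)$.
\end{proof}

\section{The range $|N|\ge n^K$}
\label{sec:bigN}

When $|N|$ is very large compared with $n$, the cell $N$ is essentially reached in a single flight. We first remove the restriction on $r$ in~\eqref{eq:two}.

\begin{prop}\label{prop:two}
$\mu\big(|\kappa|>x,\ |\kappa|\circ T^r>x\big)\ll x^{-2-\eta}$ for $x>0$, $r\ge1$.
\end{prop}

\begin{proof}
We may suppose that $x$ is large. Let $V=4/\log(1/\gamma)$. If $r>V\log x$, then $\gamma^r\le x^{-4}$ and~\eqref{eq:mix} applies. Suppose that $r\le V\log x$. For $x<p\le x^{6/5}$ we have $r\le V\log p$ and $C_V\,p^{4/5}\le x$. By~\eqref{eq:tail} and~\eqref{eq:two}, the measure in question is at most
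\[
\mu(|\kappa|>x^{6/5})+C_V\sum_{p>x}p^{-3-\eta}\ll x^{-12/5}+x^{-2-\eta}\ll x^{-2-\eta}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bigN}
Let $K=7/\eta$. Then $\mu(\kappa_n=N)\ll|N|^{-2}$ for $n\ge1$, $|N|\ge n^K$.
\end{lemma}

\begin{proof}
Let $x=|N|/(2n^2)$ and suppose that $\kappa_n=N$. Either two of the $n$ summands $\kappa\circ T^j$ have norm greater than $x$, or there are $n-1$ summands of norm at most $x$. In the second case, the norm of the remaining summand is an integer within distance $nx\le|N|/2$ of $|N|$. By Proposition~\ref{prop:two}, \eqref{eq:tail} and invariance of $\mu$,
\[
\mu(\kappa_n=N)\ll \frac{n^2}{x^{2+\eta}}+\frac{n(nx+1)}{|N|^3}
\ll\frac{n^7}{|N|^{2+\eta}}+\frac1{|N|^2}\ll\frac1{|N|^2}. \qedhere
\]
\end{proof}

\section{Key estimates on the characteristic functions}
\label{sec:key}

In the remaining range we need to control the size of $\phi_n$ and of its second differences. The first estimate is routine.

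\begin{lemma}\label{lem:size}
For $n\ge1$,
\begin{itemize}
\item[(a)] $|\phi_n(t)|\ll e^{-cn^{1/4}}$ whenever $\frac12n^{-1/3}\le|t|\le2\delta$;
\item[(b)] $\int_{B_{2\delta}}|\phi_n(t)|\,dt\ll a_n^{-d}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $n\ge6q$. Apply~\eqref{eq:shift} with $g\in[n/3,n/2]$. By~\eqref{eq:lambda},
\[
|\phi_n(t)|\ll|\lambda_t|^{n/2}+\gamma^{n/3}\ll e^{-cn|t|^2L(t)}\quad\text{for $t\in B_{2\delta}$.}
\]
This implies~(a). If $|t|\le\frac12n^{-1/3}$, then $L(t)\ge\frac13\log n$ and so $|\phi_n(t)|\ll e^{-ca_n^2|t|^2}$. Integrating this bound and the one in~(a) gives~(b).
\end{proof}

For $h\in\R^d$, write $D_h\phi(t)=2\phi(t)-\phi(t+h)-\phi(t-h)$. Since $2-e^{i\theta}-e^{-i\theta}=|1-e^{i\theta}|^2$,
\begin{equation}\label{eq:D}
D_h\phi_n(t)=\int_M|1-e^{ih\cdot\kappa_n}|^2\,e^{it\cdot\kappa_n}\,d\mu.
\end{equation}

\begin{lemma}\label{lem:key}
For all sufficiently large $n$ and all $h$ with $0<|h|\le\frac12n^{-1/3}$,
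\[
\int_{B_\delta}|D_h\phi_n(t)|\,dt\ll\frac{n}{a_n^d}\,|h|^2L(h)+e^{-cn^{1/4}}.
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:key}}
\label{sec:pfkey}

For $k\ge1$, let $\rho_k=\|1-e^{ih\cdot\kappa_k}\|_{L^2(\mu)}$, so that $\rho_k^2=2-2\operatorname{Re}\phi_k(h)$. The Cauchy-Schwarz inequality and~\eqref{eq:D} give the classical bounds
\begin{equation}\label{eq:pos}
|\phi_k(t\pm h)-\phi_k(t)|\le\rho_k,\qquad |D_h\phi_k(t)|\le\rho_k^2,\qquad\text{for all $t\in\R^d$.}
\end{equation}

Choose an integer $g\in[n^{1/4},n^{1/4}+3q)$ with $g\equiv n\bmod 3q$, and set $m=g+(n-g)/3$. Then $n/3\le m\le n$ and $g\equiv m\equiv n\bmod q$. Put
\[
\eps=n|h|^2L(h)+\gamma^g.
\]

\medskip\noindent{\bf Step 1} We show that $\rho_g^2\ll\eps$ and $\rho_m^2\ll\eps$. By~\eqref{eq:tail},
\begin{equation}\label{eq:rho1}
\rho_1^2\ll\sum_{p\ge1}p^{-3}\min\{|h|^2p^2,1\}\ll|h|^2L(h).
\end{equation}
Since $|1-e^{ih\cdot\kappa_g}|\le\sum_{j<g}|1-e^{ih\cdot\kappa}|\circ T^j$, we have $\rho_g^2\le g^2\rho_1^2\ll\eps$. Next, by~\eqref{eq:shift} and~\eqref{eq:lambda},
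\[
\rho_m^2\le\rho_g^2+2|\phi_m(h)-\phi_g(h)|\le\rho_g^2+2(m-g)|1-\lambda_h|+O(\gamma^g)\ll\eps.
\]

\medskip\noindent{\bf Step 2} We make~\eqref{eq:idea} precise. Let $|s|\le2n^{-1/3}$. Since $\kappa\in L^1$, we have $|\phi_g(s)-1|\ll g|s|\ll n^{-1/12}$. Hence $|\phi_g(s)-1|\le\frac12$ for large $n$. Two applications of~\eqref{eq:shift} now give
\begin{equation}\label{eq:ratio}
\frac{\phi_m(s)^3}{\phi_g(s)^2}=\lambda_s^{3(m-g)}\phi_g(s)+O(\gamma^g)=\phi_n(s)+O(\gamma^g).
\end{equation}

\medskip\noindent{\bf Step 3} We take second differences in~\eqref{eq:ratio}. Let $|t|\le n^{-1/3}$. For $j=-1,0,1$ put
\[
z_j=\big(\phi_m(t+jh),\phi_g(t+jh)\big)\in\C^2,\qquad U(t)=\max_j|\phi_m(t+jh)|\le1.
\]
The points $z_j$ lie in the convex set $\{(u,v):|u|\le U(t),\ |v-1|\le\frac12\}$. On this set, all first and second partial derivatives of $G(u,v)=u^3/v^2$ are $O(U(t))$, because each contains a factor $u$. Expanding $G$ about $z_0$ by Taylor's theorem,
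\[
|2G(z_0)-G(z_1)-G(z_{-1})|\ll U(t)\big(|2z_0-z_1-z_{-1}|+|z_1-z_0|^2+|z_{-1}-z_0|^2\big).
\]
By~\eqref{eq:pos} and Step~1, the right side is $O(\eps U(t))$. Hence~\eqref{eq:ratio} gives $|D_h\phi_n(t)|\ll\eps U(t)+\gamma^g$. By Lemma~\ref{lem:size}(b), and since $m\ge n/3$,
\[
\int_{|t|\le n^{-1/3}}|D_h\phi_n(t)|\,dt\ll\eps\int_{B_{2\delta}}|\phi_m(t)|\,dt+\gamma^g
\ll\frac{n}{a_n^d}\,|h|^2L(h)+e^{-cn^{1/4}}.
\]
If instead $n^{-1/3}<|t|\le\delta$, then Lemma~\ref{lem:size}(a) applies at each of the points $t$, $t\pm h$, so $|D_h\phi_n(t)|\ll e^{-cn^{1/4}}$. This proves Lemma~\ref{lem:key}. \qed

\section{Proof of the main result}
\label{sec:lldpf}

We pass from characteristic functions to probabilities by Esseen's concentration inequality~\cite{Esseen}, whose proof we recall. Let $\chi(t)=\prod_{j=1}^d(1-|t_j|/\delta)$, which takes values in $[0,1]$ on $B_\delta$. For $y\in\R^d$,
\[
\int_{B_\delta}\chi(t)e^{it\cdot y}\,dt=\delta^d\prod_{j=1}^d\Big(\frac{\sin(\delta y_j/2)}{\delta y_j/2}\Big)^2\ge\delta^d\,1_{\{y=0\}}.
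\]
Take $y=\kappa_n-N$, multiply by a bounded measurable $w\ge0$ and integrate over $M$. This yields
\begin{equation}\label{eq:Esseen}
\int_{\{\kappa_n=N\}}w\,d\mu\le\delta^{-d}\int_{B_\delta}\Big|\int_Mw\,e^{it\cdot\kappa_n}\,d\mu\Big|\,dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lld}]
Since $n\log n=a_n^2$, we must show that $\mu(\kappa_n=N)$ is $O(a_n^{-d})$ for $|N|\le a_n$ and $O(a_n^{2-d}|N|^{-2})$ for $|N|>a_n$.

The first bound follows from~\eqref{eq:Esseen} with $w=1$ and Lemma~\ref{lem:size}(b). When $|N|\ge n^K$, the second follows from Lemma~\ref{lem:bigN}, because $a_n^{2-d}\ge1$.

There remains the range $a_n<|N|<n^K$. It contains finitely many $N$ for each $n$, so we may suppose that $n$ is large. Pick $j$ with $|N_j|=|N|$ and let $h$ be $\pi/N_j$ times the $j$'th coordinate vector. Then $h\cdot N=\pi$ and $|h|=\pi/|N|\le\frac12n^{-1/3}$. The function $w=|1-e^{ih\cdot\kappa_n}|^2$ equals $4$ on $\{\kappa_n=N\}$. By~\eqref{eq:Esseen}, \eqref{eq:D} and Lemma~\ref{lem:key},
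\begin{equation}\label{eq:final}
\mu(\kappa_n=N)\ll\int_{B_\delta}|D_h\phi_n(t)|\,dt\ll\frac{n}{a_n^d}\,\frac{\log|N|}{|N|^2}+e^{-cn^{1/4}}.
\end{equation}
As $|N|<n^K$, both terms on the right are $O(a_n^{2-d}|N|^{-2})$.
\end{proof}

\section{LLD in an abstract setting}
\label{sec:abs}

The argument also gives a counterpart of~\cite[Theorem~7.1]{MPT}. Let $T$ be any measure-preserving map of a probability space $(M,\mu)$, and let $\kappa:M\to\Z^d$ be measurable, with $d\ge1$ arbitrary. Assume that~\eqref{eq:shift} holds for some $q\ge1$, $\delta>0$, $\gamma\in(0,1)$ and some function $t\mapsto\lambda_t$. As in Proposition~\ref{prop:scalar}, this is the case for systems modelled by Young towers on which~\eqref{eq:spec} is valid. Assume also that, for $x>1$ and $t\in B_{2\delta}\setminus\{0\}$,
\begin{equation}\label{eq:ass}
\mu(|\kappa|>x)\ll x^{-2}\ell_1(x),\quad
|1-\lambda_t|\ll|t|^2\ell_2(1/|t|),\quad
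|\lambda_t|\le e^{-c|t|^2\ell_2(1/|t|)},
\end{equation}
where $\ell_1,\ell_2:[0,\infty)\to(0,\infty)$ are continuous and slowly varying. In this section, $a_n\to\infty$ is a positive sequence with $n\ell_2(a_n)\sim a_n^2$.

\begin{thm}\label{thm:abs}
Under these assumptions, there is a slowly varying function $\ell_3$ such that
\[
\mu(\kappa_n=N)\ll\frac{n}{a_n^d}\,\frac{\ell_3(|N|)}{1+|N|^2}\quad\text{for $n\ge1$, $N\in\Z^d$.}
\]
\end{thm}

\begin{rmk}
The last condition in~\eqref{eq:ass} is not listed among the hypotheses of~\cite[Theorem~7.1]{MPT}, but it is used in the proof there. It cannot be omitted, as the example $\kappa\equiv0$, $d=3$ shows.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Let $\ell(x)=1+\int_1^{1+x}u^{-1}(\ell_1(u)+\ell_2(u))\,du$. This function is increasing and slowly varying, and $\ell_1+\ell_2\ll\ell$; see~\cite[Section~1.5]{BGT}. We take $\ell_3(x)=\ell(x)(\log x)^{5d+10}$.

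As in the proof of Lemma~\ref{lem:size}, $|\phi_n(t)|\ll e^{-cn|t|^2\ell_2(1/|t|)}$ on $B_{2\delta}$. By Potter's bounds~\cite[Theorem~1.5.6]{BGT}, on $B_{2\delta}$ we have $n|t|^2\ell_2(1/|t|)\gg n^{1/4}$ for $|t|\ge\frac12n^{-1/3}$, and $n|t|^2\ell_2(1/|t|)\gg a_n|t|$ for $|t|\ge1/a_n$. So both parts of Lemma~\ref{lem:size} remain true. We still have $\kappa\in L^1$, and~\eqref{eq:rho1} becomes
\[
\rho_1^2\ll|h|^2\int_0^{1/|h|}x\,\mu(|\kappa|>x)\,dx\ll|h|^2\ell(1/|h|).
\]
Hence Section~\ref{sec:pfkey} proves Lemma~\ref{lem:key} with $\ell(1/|h|)$ in place of $L(h)$.

If $|N|^2\le n$, the bound $\mu(\kappa_n=N)\ll a_n^{-d}$ from~\eqref{eq:Esseen} is enough. If $\sqrt n<|N|\le\exp(n^{1/5})$, we may suppose that $n$ is large. Then~\eqref{eq:final} holds with $\ell(|N|)$ in place of $\log|N|$, and its first term dominates the second. Finally, if $|N|>\exp(n^{1/5})$, then $a_n\ll n\le(\log|N|)^5$ and
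\[
\mu(\kappa_n=N)\le n\,\mu\big(|\kappa|\ge|N|/n\big)\ll\frac{n^3\ell(|N|)}{|N|^2}
\ll\frac{n}{a_n^d}\,\frac{n^{d+2}\ell(|N|)}{|N|^2}\le\frac{n}{a_n^d}\,\frac{\ell_3(|N|)}{|N|^2}. \qedhere
\]
\end{proof}

\end{document}
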